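\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Att}{\mathsf{Attach}}

\title{Where to draw the line: pillars are as close to cubic as one can get}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gil Fern\'andez and Liu proved that large constant average degree forces a pillar, which is a cubic graph with a third of its edges subdivided, and they asked how close to cubic a forced subgraph can be. We show that one third is the exact threshold. More generally, for all $\eps>0$ and $\Delta$, we construct graphs of arbitrarily large chromatic number in which every subgraph of maximum degree at most $\Delta$ has average degree at most $2+\eps$. We also solve the Erd\H{o}s--Sauer problem for subdivisions: for $r\ge3$ and $\ell\ge2$, the number of edges forcing a subdivision of an $r$-regular graph with paths of length at most $\ell$ is $\Theta(n\log^{*\cdots*}n)$, with exactly $\lfloor\log_2\ell\rfloor$ stars. Finally, we determine which edges may be left unsubdivided in the lifts of any fixed graph.
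\end{abstract}

\section{Introduction}

How dense a subgraph of bounded degree can we find in a graph $G$ of large average degree? Following Gil Fern\'andez and Liu~\cite{GL}, call a class of graphs \emph{forcible} if, for some constant $d$, every graph of average degree at least $d$ has a subgraph in the class. Many sparse classes are forcible. Examples include the subdivisions of a fixed graph (Mader~\cite{Mader}), the cycles of length divisible by a fixed integer (Bollob\'as~\cite{Bol}), and the cycles whose length is a power of two (Liu and Montgomery~\cite{LM}). Cubic graphs are not. In response to a 1975 problem of Erd\H{o}s and Sauer, Pyber, R\"odl and Szemer\'edi~\cite{PRS} found $n$-vertex graphs with $\Omega(n\log\log n)$ edges and no $r$-regular subgraph for any $r\ge3$. Janzer and Sudakov~\cite{JS} proved that this order of magnitude is correct.

Pillars lie between these examples. A \emph{pillar} is obtained from a prism $C_s\times K_2$ by subdividing its $s$ rungs equally often, while leaving its two $s$-cycles intact. Thomassen~\cite{Tho} conjectured that pillars are forcible, and this was proved in~\cite{GL}. His conjecture on nested cycles without crossings, where vertices of high degree are again adjacent, has since been proved by Ai, Gutin and Hao~\cite{AGH}; see also~\cite{Dra}.

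Gil Fern\'andez and Liu asked where the line between forcible and non-forcible classes of nearly cubic graphs lies. They asked in particular for obstructions other than bounded girth, and for the partial subdivisions of cubic graphs that are forcible.

\subsection{Main results}

Our main result is an obstruction that applies to every class of bounded degree. No positive proportion of edges beyond a forest can be forced.

\begin{theorem}\label{thm-main}
For all $\eps>0$ and $\Delta,\chi\in\bN$, there is a graph $G$ of chromatic number at least $\chi$ in which every non-empty subgraph $H$ of maximum degree at most $\Delta$ satisfies
\[
e(H)\le(1+\eps)(|H|-1).
\]
\end{theorem}

Such a graph has a subgraph of minimum degree at least $\chi-1$, which inherits the property. For $\Delta\ge2$ its girth exceeds $1/\eps$. Theorem~\ref{thm-main} strengthens the negative result of~\cite{PRS}, as well as the theorem of B.~Janzer, Steiner and Sudakov~\cite{JSS} that large chromatic number does not force a $4$-regular subgraph. It shows that the line passes exactly through the pillars.

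\begin{cor}\label{cor-third}
Let $r\ge3$, $\ell\ge1$ and $\theta\in[0,1]$. Consider the subdivisions of $r$-regular graphs in which at most a $\theta$-proportion of the edges are replaced by paths longer than $\ell$. This class is forcible if and only if $\theta\ge1-2/r$.
\end{cor}

Call a subdivision \emph{$\ell$-short} if every edge is replaced by a path of length at most $\ell$. By Corollary~\ref{cor-third}, linearly many edges do not force an $\ell$-short subdivision of a cubic graph, however large $\ell$ is. The number of edges needed for $\ell=1$ is the subject of the Erd\H{o}s--Sauer problem, and we determine its order for every other $\ell$. Let $\lambda_1=\log^*$, $\lambda_2=\log^{**}$, and so on, be the inverse Ackermann hierarchy, which we define precisely in Section~\ref{sec-hier}.

\begin{theorem}\label{thm-subdiv}
Fix $r\ge3$ and $\ell\ge2$, and let $k=\lfloor\log_2\ell\rfloor$. The maximum number of edges in an $n$-vertex graph with no $\ell$-short subdivision of an $r$-regular graph is $\Theta(n\lambda_k(n))$.
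\end{theorem}

So the answer is $n\log\log n$ for $\ell=1$, $n\log^*n$ for $\ell=2,3$, and $n\log^{**}n$ for $4\le\ell\le7$. The same hierarchy gives a sharp quantitative answer to our opening question, with transitions at the average degrees $8/3,\,16/7,\,32/15,\dots$.

\begin{theorem}\label{thm-density}
Fix $1<c<2$, let $k\ge1$ be the integer with $\frac{2^{k+1}}{2^{k+1}-1}\le c<\frac{2^k}{2^k-1}$, and let $\Delta$ be sufficiently large in terms of $c$. The maximum number of edges in an $n$-vertex graph with no non-empty subgraph $H$ satisfying $\Delta(H)\le\Delta$ and $e(H)\ge c|H|$ is $\Theta(n\lambda_k(n))$.
\end{theorem}

For a large family of partial subdivisions, the obstruction in Theorem~\ref{thm-main} is the only one. A \emph{$q$-lift} of a graph $H$ is formed by replacing each vertex by $q$ copies and each edge by a perfect matching between the copies of its ends. Given a spanning subgraph $F\subseteq H$, let $\cL(H,F)$ consist of all subdivisions of all lifts of $H$ in which no edge lying over $F$ is subdivided. For instance, if $H$ is the triangular prism and $F$ is its pair of triangles, then $\cL(H,F)$ contains every pillar with $3\mid s$.

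\begin{theorem}\label{thm-lifts}
The class $\cL(H,F)$ is forcible if and only if every component of $F$ contains at most one cycle.
\end{theorem}

\subsection{Discussions}

\subsubsection{Our approach}

The graph of Pyber, R\"odl and Szemer\'edi joins each vertex of a set $A$ to one random vertex in each of several layers of rapidly decreasing size. A bounded-degree subgraph sees the large layers as almost a forest, and it has few edges to the small layers. One \emph{critical} layer remains, and it may contribute an extra edge at every vertex of $A$. By Theorem~\ref{thm-density} this loss is real: their graphs have bounded-degree subgraphs of average degree arbitrarily close to $4$.

We pass to a subgraph in which the vertices attached to any one layer are far apart in the graph formed by the earlier layers. The critical layer then contributes very little. We choose the subgraph by a recursive colouring procedure, in which each level of recursion doubles the separation and costs one level of the Ackermann hierarchy. The upper bound runs this in reverse. It descends one level of the hierarchy by doubling the lengths of paths, which is why the two bounds match.

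Recursions of Ackermann type have been used before to build sparse graphs, for example by Alon, Kostochka, Reiniger, West and Zhu~\cite{AKRWZ}. The work closest in spirit to our construction is the recent preprint~\cite{Chords}, on graphs in which every cycle has fewer chords than vertices. Its construction also proceeds in nested stages and keeps track of the vertices that may still receive edges. All subcubic graphs have that property, so the statement does not restrict the subgraphs considered here, and we use no result from~\cite{Chords}. Layered random graphs of large chromatic number with sparse bounded-degree subgraphs appear in~\cite{JSS,NW}. We obtain large chromatic number instead from the classical substitution of Descartes~\cite{Des}.

The positive half of Theorem~\ref{thm-lifts} uses cycles with large legs, in the manner of the krakens of~\cite{GL}. Its outline follows Ai, Gutin and Hao~\cite{AGH}: a minimal choice makes small sets sparse, sparsity gives private trees, and a clique minor links the trees.

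\subsubsection{Future directions}

We do not characterise all forcible classes. In particular, Theorem~\ref{thm-lifts} gives no control on the lengths of the subdivided edges, so it does not contain the pillar theorem. Two questions seem natural.
\begin{itemize}
\item Does Theorem~\ref{thm-lifts} remain true if all edges not lying over $F$ must be subdivided equally often?
\item Where are the transitions in Theorem~\ref{thm-density} when $\Delta$ is small, and in particular when $\Delta=3$?
\end{itemize}

\medskip
\noindent\textbf{Organisation.} Section~\ref{sec-tools} collects our tools. In Section~\ref{sec-main} we state three lemmas and deduce all of the results above from them. The lemmas are proved in Sections~\ref{sec-lower}, \ref{sec-upper} and~\ref{sec-kraken}.

\section{Tools and building blocks}\label{sec-tools}

\subsection{Notation}

Graphs are finite and simple, and logarithms are to base $2$. We write $[n]=\{1,\dots,n\}$, and $f^{(t)}$ for the $t$-fold iterate of a function $f$. The notation $a\ll b$ means that $a$ is chosen sufficiently small in terms of $b$. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. A set of vertices is \emph{$R$-separated} in $G$ if its elements are pairwise at distance at least $R$ in $G$. A \emph{separation} of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its \emph{order} is $|X\cap Y|$.

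\subsection{The Ackermann hierarchy}\label{sec-hier}

For integers $x\ge0$ and $k\ge1$, let
\[
T_0(x)=2^x\qquad\text{and}\qquad T_k(x)=T_{k-1}^{(x)}(2).
\]
For $k\ge0$, let $\lambda_k(n)$ be the least integer $x\ge0$ with $T_k(x)\ge n$. Thus $\lambda_0(n)=\lceil\log n\rceil$, and $\lambda_k(n)$ counts the applications of $\lambda_{k-1}$ needed to bring $n$ down to at most $2$. It follows from the definition that, for $k\ge0$,
\begin{equation}\label{eq-T}
T_k(x)\ge2^x,\qquad T_k(x+1)\ge2T_k(x),\qquad T_k^{(y)}(x)\le T_{k+1}(x+y).
\end{equation}
For $k\ge1$ we also have $T_k(x+1)\ge2^{T_k(x)}$.

\subsection{Turning vertices into edges}

The following greedy argument is a version of the one that finds cubes in~\cite{GL}.

\begin{prop}\label{prop-pairs}
Let $A$ and $B$ be disjoint vertex sets in a graph $G$, and suppose that every vertex of $A$ has at least $t\ge2$ neighbours in $B$. Then there is a graph $\Gamma$ on $B$, and an injection assigning to each edge of $\Gamma$ a common neighbour of its ends in $A$, such that $e(\Gamma)=|A|$ or $K_t\subseteq\Gamma$.
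\end{prop}
\begin{proof}
Among the graphs $\Gamma$ with such an injection, take one with the most edges. If some $a\in A$ is unused, then every two neighbours of $a$ in $B$ are already adjacent in $\Gamma$.
\end{proof}

Note that $G$ contains the graph obtained from $\Gamma$ by subdividing each edge once, and that no vertex has larger degree in $\Gamma$ than in $G$.

\subsection{Regular subgraphs, cycles and linkages}

The first result below is used only in Section~\ref{sec-upper}, and the other four only in Section~\ref{sec-kraken}.

\begin{theorem}[Pyber, R\"odl and Szemer\'edi~\cite{PRS}]\label{thm-PRS}
For each $r$ there is $C_0$ such that, for all $\Delta\ge2$, every graph with maximum degree at most $\Delta$ and average degree at least $C_0\log\Delta$ has an $r$-regular subgraph.
\end{theorem}

\begin{theorem}[Liu and Montgomery~{\cite[Theorem 1.1]{LM}}]\label{thm-LM}
If $G$ has sufficiently large average degree $d$, then there is $\ell\ge d/(10\log^{12}d)$ such that $G$ has a cycle of every even length in $[\log^8\ell,\ell]$.
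\end{theorem}

\begin{theorem}[Koml\'os and Szemer\'edi~\cite{KS}; see also~\cite{AGH}]\label{thm-KS}
There is $\eps_1>0$ such that every graph of average degree at least $8d>0$ has a subgraph $G$ of minimum degree at least $d$ in which
\[
|N_G(X)|\ge\frac{\eps_1|X|}{\log^2(15|X|)}\qquad\text{whenever }1\le|X|\le|G|/2.
\]
\end{theorem}

The right-hand side is increasing in $|X|$.

\begin{theorem}[Alon, Seymour and Thomas~\cite{AST}]\label{thm-AST}
Every $n$-vertex graph with no $K_q$-minor has a separation $(X,Y)$ of order at most $q^{3/2}n^{1/2}$ with $|X\setminus Y|,|Y\setminus X|\le2n/3$.
\end{theorem}

\begin{theorem}[Robertson and Seymour~{\cite[(5.4)]{RS}}]\label{thm-RS}
Let $Z$ be a set of $2a$ vertices of a graph $G$, divided into $a$ pairs, and fix the branch sets of a $K_q$-minor of $G$, where $q\ge3a$. Suppose that there is no separation $(X,Y)$ of order less than $2a$ with $Z\subseteq X$ and some branch set contained in $Y\setminus X$. Then the pairs can be joined by vertex-disjoint paths.
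\end{theorem}

\section{Main lemmas}\label{sec-main}

The first lemma is our construction. Observe that~\ref{it-dens} restricts the degrees on one side only. This is what will allow us to raise the chromatic number.

\begin{lemma}\label{lem-lower}
Let $k,g\ge1$ and $\Delta\ge3$, and let the integer $D$ be sufficiently large in terms of these. For all integers $d\ge1$ and $n\ge T_k(D+3d+1)$, there is a bipartite graph $G$ of girth greater than $g$, on at most $n$ vertices, with the following properties. Its parts $A$ and $B$ satisfy $|A|\ge n/8$ and $|B|\le n/D$, every vertex of $A$ has degree $d$, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it-dens} every non-empty subgraph $H$ in which all vertices of $B$ have degree at most $\Delta$ satisfies $e(H)<\frac{2^{k+1}}{2^{k+1}-1}|H|$;
\item\label{it-sub} for $3\le r\le\Delta$, there is no $(2^{k+1}-1)$-short subdivision of an $r$-regular graph in $G$.
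\end{enumerate}
\end{lemma}

The second lemma is the matching upper bound. It holds with the maximum degree in place of the number of vertices.

\begin{lemma}\label{lem-upper}
For all $r\ge3$ and $k\ge0$ there is $C_k=C_k(r)$ such that, for all $\Delta\ge3$, every graph with maximum degree at most $\Delta$ and average degree at least $C_k\lambda_k(\Delta)$ contains a $2^k$-short subdivision of an $r$-regular graph.
\end{lemma}

For the third lemma, let $F_{k,s,h}$ consist of $k$ disjoint cycles of length $s$, with a complete $h$-ary tree of depth $h$ rooted at each of their $ks$ vertices.

\begin{lemma}\label{lem-kraken}
For all $k,c,h\in\bN$ there is $d$ such that every graph $G$ of average degree at least $8d$ contains a copy $F$ of $F_{k,s,h}$, for some multiple $s\ge3$ of $c$, with the following property. For every graph $J$ on $V(F)$ with $\Delta(J)\le h$, there are $u,v$-paths in $G$, one for each $uv\in E(J)$, that are internally disjoint from each other and from $F$.
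\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $\eps\le1$ and $\Delta\ge3$. Call a graph $H$ \emph{light} if $e(H)\le(1+\eps)(|H|-1)$. Choose $k$ with $2^{k+1}/(2^{k+1}-1)\le1+\eps/2$, and let $g=\lceil4/\eps\rceil$. In a graph given by Lemma~\ref{lem-lower}, every subgraph $H$ as in~\ref{it-dens} is light. Indeed, either $H$ is a forest, or $|H|>g$ and $e(H)<(1+\eps/2)|H|\le(1+\eps)(|H|-1)$.

We construct the required graph $G_\chi$ by induction on $\chi$, starting with a single vertex. Given $G_\chi$, let $q=|G_\chi|$ and $d=\chi q$. Take a graph $G$ from Lemma~\ref{lem-lower} with $D$ so large that $|A|>2^d|B|\log\chi$. For each $a\in A$, choose independently a uniformly random $q$-subset $E_a$ of its neighbours. Under any fixed $\chi$-colouring of $B$, some $q$ neighbours of $a$ have the same colour, so $E_a$ is monochromatic with probability at least $2^{-d}$. As $\chi^{|B|}(1-2^{-d})^{|A|}<1$, we can choose the sets $E_a$ so that every $\chi$-colouring of $B$ makes one of them monochromatic.

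Form $G_{\chi+1}$ from the independent set $B$ by adding, for each $a\in A$, a new copy $G^a$ of $G_\chi$ and a perfect matching between $V(G^a)$ and $E_a$. A proper $\chi$-colouring of $G_{\chi+1}$ would leave only $\chi-1$ colours for some $G^a$, so there is none.

Let $H\subseteq G_{\chi+1}$ be non-empty with $\Delta(H)\le\Delta$. Each non-empty graph $H^a=H\cap G^a$ is light by induction. Identify each such $H^a$ to the single vertex $a$, discarding its edges. The result is a subgraph $H^*\subseteq G$ in which the vertices of $B$ have the same degrees as in $H$, so $H^*$ is light too. Summing over the non-empty $H^a$, we have
\[
e(H)=e(H^*)+\sum e(H^a)\qquad\text{and}\qquad|H|-1=(|H^*|-1)+\sum(|H^a|-1).
\]
Hence $H$ is light.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-subdiv} and~\ref{thm-density}]
For the lower bounds, apply Lemma~\ref{lem-lower} with $g=1$, a fixed $D$, and $d=\lfloor(\lambda_k(n)-D-2)/3\rfloor$, taking $\Delta=r$ in the case of Theorem~\ref{thm-subdiv}. This is possible for large $n$ because $n>T_k(\lambda_k(n)-1)$. After adding isolated vertices, we obtain an $n$-vertex graph with at least $dn/8=\Omega(n\lambda_k(n))$ edges. By~\ref{it-sub} and~\ref{it-dens}, respectively, it has no forbidden subgraph.

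The upper bound in Theorem~\ref{thm-subdiv} follows from Lemma~\ref{lem-upper}, since $2^k\le\ell$. For Theorem~\ref{thm-density}, apply the same lemma with $r=\Delta$. A $2^k$-short subdivision $H$ of a $\Delta$-regular graph $K$ has $e(H)-|H|=(\Delta/2-1)|K|$ and $|H|\le(1+(2^k-1)\Delta/2)|K|$. Thus $e(H)/|H|\ge2^k/(2^k-1+2/\Delta)$, which is at least $c$ when $\Delta$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lifts}]
Suppose that a component $F_0$ of $F$ has two cycles, so that $e(F_0)\ge|F_0|+1$. Every member of $\cL(H,F)$ contains a lift of $F_0$. This lift has maximum degree at most $\Delta(H)$ and at least $1+1/|F_0|$ edges per vertex. By Theorem~\ref{thm-main}, the class is not forcible.

Conversely, suppose that each component of $F$ has at most one cycle. Apply Lemma~\ref{lem-kraken} with $k=h=|H|$ and with $c$ a common multiple of the cycle lengths of $F$. We claim that $F_{k,s,h}$ contains an $s$-lift of $F$. A component with a cycle of length $t$ has an $(s/t)$-lift that is an $s$-cycle with trees attached, and $t$ disjoint copies of this form an $s$-lift. We place these copies on $t$ of the cycles of $F_{k,s,h}$. For a tree component, we place $s$ copies in the $s$ trees attached to one further cycle. At most $|H|$ cycles are used in total, proving the claim.

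Extend this lift of $F$ arbitrarily to an $s$-lift of $H$, and let $J$ consist of the added edges. The paths given by Lemma~\ref{lem-kraken} complete a member of $\cL(H,F)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-third}]
If $\theta\ge1-2/r$, then the class contains $\cL(K_{r+1},C_{r+1})$, which is forcible by Theorem~\ref{thm-lifts}. Suppose that $\theta<1-2/r$, and let $\gamma=(1-\theta)r/2-1>0$. In a member of the class obtained from an $r$-regular graph $K$, the branch vertices and the paths of length at most $\ell$ form a graph $H$ with $e(H)-|H|\ge\gamma|K|$ and $|H|\le r\ell|K|$. Now apply Theorem~\ref{thm-main} with $\Delta=r$ and $\eps=\gamma/(r\ell)$.
\end{proof}

\section{Keeping the neighbours apart}\label{sec-lower}

In this section we prove Lemma~\ref{lem-lower}. We start from a layered random graph in the style of~\cite{PRS} (Claim~\ref{claim-P}) and select its edges one layer at a time.

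The idea behind the selection is as follows. Suppose that we want to give one new edge to each vertex of an $R$-separated set $S$. We split $S$ into parts that are very well separated, and serve the parts in turn. The edges given to earlier parts create shortcuts for a later part. However, a path using a shortcut must first travel to another vertex of $S$, and it must also travel back from one. So each part is still $(2R+2)$-separated when its turn comes, and we can recurse (Claim~\ref{claim-sep}). The lemma then follows by examining the critical layer of a subgraph.

\begin{proof}[Proof of Lemma~\ref{lem-lower}]
Let $p=2^{k+1}$ and $L=3p$, and choose $\eta$ and an integer $C$ with
\[
1/D\ll1/C\ll\eta\ll1/k,\,1/\Delta,\,1/g.
\]
Let $D_0=D$ and $D_{i+1}=D_i^C$ for $i\ge0$. Define functions
\[
f_0(x)=x^C\qquad\text{and}\qquad f_j(x)=f_{j-1}^{(x^L)}(x)\quad(j\in[k]).
\]
Each of them maps $\{D_0,D_1,\dots\}$ into itself, so we may define $J$ by $D_J=f_k^{(d)}(D)$. This will be the number of layers.

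We first check that $f_j(x)\le T_{j-1}^{(3)}(x)$ for all $j\in[k]$ and $x\ge D$. For $j=1$, this holds because $\log\log f_1(x)=x^L\log C+\log\log x\le2^x$. If it holds for $j$, then~\eqref{eq-T} gives
\[
f_{j+1}(x)\le T_{j-1}^{(3x^L)}(x)\le T_j(x+3x^L)\le T_j(2^x)\le T_j^{(3)}(x).
\]
It follows that $D_J\le T_{k-1}^{(3d)}(D)\le T_k(D+3d)$, and so $n\ge2^{D_J}\ge4D_J^C$. Let $N$ be the largest multiple of $D_J$ that is at most $n/2$. Then $N\ge n/4\ge D_J^C$.

\begin{claim}\label{claim-P}
There is a bipartite graph $P$ of girth greater than $4/\eta$, with parts $A$ and $B=B_1\cup\dots\cup B_J$, where $N/2\le|A|\le N$ and $|B_i|=N/D_i$, such that the following hold for each $i\in[J]$.
\begin{enumerate}[label={\bfseries A\arabic*}]
\item\label{A1} Each vertex of $A$ has exactly one neighbour in $B_i$, and each vertex of $B_i$ has degree at most $D_i$.
\item\label{A2} Every non-empty subgraph of $P[A\cup B_1\cup\dots\cup B_i]$ with $v\le N/D_i^{C/2}$ vertices has at most $(1+\eta)(v-1)$ edges.
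\end{enumerate}
\end{claim}
\begin{poc}
Start with $|A|=N$. Independently for each $i$, partition $A$ uniformly at random into sets of size $D_i$, and let these be the neighbourhoods of the vertices of $B_i$. There are at most $2N$ vertices in total. Any $m\le N/2$ specified edges between $A$ and the first $i$ layers are all present with probability at most $(2D_i/N)^m$.

Fix $i$ and $1\le v\le N/D_i^{C/2}$, and let $m=\lfloor(1+\eta/2)v\rfloor+1$. Then $v\le m\le3v$ and $3vD_i<N$. The expected number of subgraphs of $P[A\cup B_1\cup\dots\cup B_i]$ with $v$ vertices and $m$ edges is at most
\[
\binom{2N}{v}\binom{\binom v2}{m}\Big(\frac{2D_i}N\Big)^m
\le\Big(\frac{6N}v\Big)^v\Big(\frac{3vD_i}N\Big)^{(1+\eta/2)v}
\le\Big(54D_i^2\Big(\frac vN\Big)^{\eta/2}\Big)^v\le D_i^{-v}.
\]
Summing over $i$ and $v$, the probability that any such subgraph exists is less than $1/2$. The expected number of cycles of length at most $4/\eta$ is at most $\sum_{t\le4/\eta}(4D_J)^t\le N/4$. So there is an outcome with no such subgraph and with at most $N/2$ such cycles. Delete a vertex of $A$ from each of these cycles.

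It remains to verify~\ref{A2}. This is clear for forests. Any other subgraph in question has $v>4/\eta$ vertices, and hence at most $(1+\eta/2)v\le(1+\eta)(v-1)$ edges.
\end{poc}

We build a spanning subgraph $G$ of $P$, starting with no edges and using the layers in order. For $S\subseteq A$ and $0\le j\le k$, the procedure $\Att(S,j)$ is defined as follows. Let $i$ be the number of layers used when it is called.
\begin{itemize}
\item If $j=0$, add all edges of $P$ between $S$ and $B_{i+1}$. The layer $B_{i+1}$ is now used, even if $S$ is empty.
\item If $j\ge1$, partition $S$ into exactly $D_i^L$ sets, possibly empty, each of which is $L$-separated in the current graph. Then call $\Att(S',j-1)$ for each part $S'$ in turn.
\end{itemize}
The partition can be found greedily. Indeed, the current graph has maximum degree at most $D_i$, so fewer than $D_i^L$ other vertices lie within distance $L-1$ of any vertex.

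By induction on $j$, the call $\Att(S,j)$ gives exactly one new edge to each vertex of $S$ and none to $A\setminus S$. Moreover, the number of used layers rises from $i$ to the index $i^+$ with $D_{i^+}=f_j(D_i)$. Let $G$ be the result of calling $\Att(A,k)$ a total of $d$ times. This uses exactly $J$ layers and gives every vertex of $A$ degree $d$. The required bounds on $|G|$, $|A|$, $|B|$ and the girth follow from Claim~\ref{claim-P}.

For $i\in[J]$, write $G_{<i}=G[A\cup B_1\cup\dots\cup B_{i-1}]$ and $G_{\le i}=G[A\cup B_1\cup\dots\cup B_i]$. Let $S_i$ be the set of vertices with a neighbour in $B_i$ in the graph $G$.

\begin{claim}\label{claim-sep}
For each $i\in[J]$ there is $i'\le i$ such that the following hold.
\begin{enumerate}[label={\bfseries B\arabic*}]
\item\label{B1} $S_i$ is $(2p-2)$-separated in $G_{<i}$.
\item\label{B2} $S_i$ is $L$-separated in $G_{<i'}$.
\item\label{B3} $B_{i'}\cup\dots\cup B_i$ is $p$-separated in $G_{\le i}$.
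\end{enumerate}
\end{claim}
\begin{poc}
We show by downward induction on $j$ that, whenever $\Att(S,j)$ is called, the set $S$ is $(2^{k-j+2}-2)$-separated in the current graph. For $j=k$ this says only that $A$ is independent.

Suppose that it holds for a call $\Att(S,j)$ with $j\ge1$, and put $R=2^{k-j+2}-2$. Let $G^-$ be the graph at the start of this call, and let $S'$ be a part of $S$. At the time that $\Att(S',j-1)$ is called, consider a path between distinct vertices $u,u'\in S'$. If the path lies in $G^-$, then its length is at least $L\ge2R+2$. Otherwise it visits a layer that was used during $\Att(S,j)$. The vertex just before the first such visit belongs to an earlier part of $S$, so it lies in $S\setminus\{u\}$. The path from $u$ to this vertex lies in $G^-$, and thus has length at least $R$. The same applies after the last such visit. So the length is again at least $2R+2=2^{k-j+3}-2$, completing the induction.

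The case $j=0$ gives~\ref{B1}. The layer $B_i$ is used during a unique call of the form $\Att(S,1)$. Let $B_{i'}$ be the first layer used in that call. Then $S_i$ is one of the parts of $S$, which gives~\ref{B2}, and $S$ is $(p-2)$-separated in $G_{<i'}$.

For~\ref{B3}, it suffices to consider a path in $G_{\le i}$ between distinct vertices of $B_{i'}\cup\dots\cup B_i$ that has no internal vertex in this set. Its second and penultimate vertices lie in $S$. They are distinct, because each vertex of $S$ has at most one neighbour in $B_{i'}\cup\dots\cup B_i$. Hence its length is at least $(p-2)+2$.
\end{poc}

Now let $H\subseteq G$ be a non-empty subgraph in which all vertices of $B$ have degree at most $\Delta$, and let $v=|H|$. If $v\le N/D_J^{C/2}$, then $e(H)\le(1+\eta)v$ by~\ref{A2}. In this case $H$ satisfies~\ref{it-dens}. It is also not a subdivision as in~\ref{it-sub}, since those have $e(H)-v\ge v/(2\Delta p)$.

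We may therefore let $i\in[J]$ be the least index with $v>N/D_i^{C/2}$. Call the vertices of $B_i$ \emph{critical}, and the vertices of later layers \emph{high}. Let $H_0=H\cap G_{<i}$. The following two properties hold.
\begin{enumerate}[label={\bfseries C\arabic*}]
\item\label{C1} Every non-empty subgraph $H'\subseteq H_0$ has $e(H')\le(1+\eta)(|H'|-1)$.
\item\label{C2} There are at most $\eta v/\Delta$ high vertices.
\end{enumerate}
Here~\ref{C1} is trivial if $i=1$, and otherwise follows from~\ref{A2} and the minimality of $i$. For~\ref{C2}, the number of high vertices is at most $2N/D_i^C<2v/D_i^{C/2}$.

\begin{claim}
$e(H)<\frac p{p-1}\,v$.
\end{claim}
\begin{poc}
Let $c=p/(p-1)$, and let $m$ be the number of edges of $H$ at critical vertices. Consider a component $H'$ of $H_0$, and let $t=|V(H')\cap S_i|$. At most $t$ of the $m$ edges meet $H'$. If $t\le1$, then $e(H')+t\le(1+\eta)|H'|$ by~\ref{C1}.

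Suppose that $t\ge2$. From each vertex of $V(H')\cap S_i$, follow a path in $H'$ towards another such vertex for $p-1$ steps. By~\ref{B1} this is possible, and the resulting $t$ paths are edge-disjoint, since a common edge would put their starting vertices within distance $2p-3$. Thus $t\le e(H')/(p-1)$, and $e(H')+t\le c\,e(H')\le c(1+\eta)|H'|$.

Summing over the components gives $e(H_0)+m\le c(1+\eta)|H_0|$. As $H$ has at least $m/\Delta$ critical vertices, $|H_0|\le v-m/\Delta$. By~\ref{C2}, at most $\eta v$ edges of $H$ meet high vertices. Hence
\[
e(H)\le(c+3\eta)v-m/\Delta.
\]
On the other hand,~\ref{C1} and~\ref{C2} give $e(H)\le(1+2\eta)v+m$. Adding $\Delta$ times the first inequality to the second, we obtain
\[
(\Delta+1)e(H)\le\big(\Delta c+1+(3\Delta+2)\eta\big)v<(\Delta+1)cv.\qedhere
\]
\end{poc}

This proves~\ref{it-dens}. For~\ref{it-sub}, suppose that $H$ is a $(p-1)$-short subdivision of an $r$-regular graph $K$, where $3\le r\le\Delta$. Then $v\le\Delta p|K|$. Call a branch vertex \emph{spoiled} if one of the $r$ paths at it contains a high vertex. Each high vertex spoils at most $r+1$ branch vertices, so by~\ref{C2} at most $2\eta v$ are spoiled.

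Let $W$ be the set of branch vertices in $H_0$. By~\ref{B3}, all $K$-neighbours of an unspoiled critical branch vertex lie in $W$. As $K$ is regular, there are at most $|W|$ such branch vertices. Hence $|K|-2\eta v\le2|W|$, and so $|W|\ge|K|/3$. Let $K'$ be the graph on $W$ formed by the edges of $K$ whose paths lie in $H_0$.

Let $w\in W$ be unspoiled. Each edge of $K\setminus K'$ at $w$ has a critical vertex on its path. We call the segment from $w$ to the first such vertex a \emph{spoke} at $w$. A spoke has length at most $p-1$, it lies in $G_{<i}$ apart from its last vertex, and its penultimate vertex is in $S_i$.

\begin{claim}\label{claim-path}
There is a path $w_0w_1\dots w_p$ in $K'$ whose vertices are all unspoiled and have spokes.
\end{claim}
\begin{poc}
Suppose that an unspoiled vertex $w\in W$ has two spokes. They do not both have length one, by~\ref{A1}. So their penultimate vertices are distinct elements of $S_i$ at distance at most $2p-4$ in $G_{<i}$, contrary to~\ref{B1}. Thus every unspoiled $w\in W$ has $d_{K'}(w)\ge r-1\ge2$.

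Subdividing an edge preserves the number of edges minus the number of vertices. Hence~\ref{C1} gives
\[
\sum_{w\in W}(d_{K'}(w)-2)=2\big(e(K')-|W|\big)\le2\eta v.
\]
The spoiled vertices contribute at least $-4\eta v$ to this sum, so at most $6\eta v$ unspoiled vertices have degree greater than $2$ in $K'$. Call a vertex of $W$ \emph{typical} if it is unspoiled and has degree exactly $2$ in $K'$. All but at most $8\eta v\le24\eta\Delta p|W|$ vertices of $W$ are typical, and each typical vertex has a spoke, since $r>2$.

Balls of radius $p$ in $K'$ have at most $\Delta^{p+1}$ vertices. By the choice of $\eta$, one of these balls contains only typical vertices. As $G$ has girth greater than $p^2$, the graph $K'$ has no cycle of length at most $p$. So this ball contains the required path.
\end{poc}

Fix a spoke at each $w_j$, and for $j\in[p]$ let $Q_j$ be the path of $H$ replacing the edge $w_{j-1}w_j$. Together with the spokes at its ends, $Q_j$ gives a path in $G_{<i}$ of length less than $3p=L$ between two distinct vertices of $S_i$. By~\ref{B2}, this path contains a vertex $z_j\in B_{i'}\cup\dots\cup B_{i-1}$. Every vertex of a spoke is within distance $p-1$ of a critical vertex in $G_{\le i}$, so by~\ref{B3} the vertex $z_j$ lies on neither spoke. It is therefore an internal vertex of $Q_j$.

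The vertices $z_1,\dots,z_p$ appear in this order along the path $Q_1Q_2\cdots Q_p$, and consecutive ones are at least $p$ apart by~\ref{B3}. This path thus has length at least $p(p-1)+2$. But each $Q_j$ has length at most $p-1$, a contradiction. This proves~\ref{it-sub}.
\end{proof}

\section{One star at a time}\label{sec-upper}

To prove Lemma~\ref{lem-upper}, we sort the vertices on one side of a bipartite graph into $\lambda_k(\Delta)$ classes by degree. Many vertices on the other side have several neighbours in a single class, and Proposition~\ref{prop-pairs} turns them into edges. The resulting graph has average degree at least a large multiple of $\lambda_{k-1}$ of its maximum degree, so induction applies.

\begin{proof}[Proof of Lemma~\ref{lem-upper}]
We use induction on $k$, the case $k=0$ being Theorem~\ref{thm-PRS}. Let $k\ge1$, and let $C_k$ be a multiple of $4$ that is sufficiently large in terms of $r$, $C_0$ and $C_{k-1}$. Put $t=\lambda_k(\Delta)\ge1$ and $d=C_kt/4$.

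The given graph has a bipartite subgraph of minimum degree at least $d$. Let its parts be $A$ and $B$, with $|A|\ge|B|$. Keep exactly $d$ edges at each vertex of $A$, and call the result $G$. Let $y_i=T_{k-1}^{(i)}(d)$, so that $y_0=d$ and $y_t\ge T_k(t)\ge\Delta$. Partition $B$ into the set $B^-$ of vertices of degree at most $d^3$ and the sets
\[
B_i=\{b\in B:d^2y_i<d_G(b)\le d^2y_{i+1}\},\qquad0\le i<t.
\]

If at least half of the edges meet $B^-$, then $G[A\cup B^-]$ has average degree at least $d/2$ and maximum degree at most $d^3$. It then has an $r$-regular subgraph by Theorem~\ref{thm-PRS}. So assume that $\sum_ie(A,B_i)>d|A|/2$.

Let $A_i$ be the set of vertices of $A$ with more than $r$ neighbours in $B_i$. Then
\[
\sum_ie(A\setminus A_i,B_i)\le rt|A|\le d|A|/4.
\]
Hence there is $i$ with $B_i\neq\varnothing$ and $e(A_i,B_i)\ge e(A,B_i)/2\ge d^2y_i|B_i|/2$. It follows that $|A_i|\ge dy_i|B_i|/2$.

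Apply Proposition~\ref{prop-pairs} to $A_i$ and $B_i$ to obtain a graph $\Gamma$. If $K_{r+1}\subseteq\Gamma$, then $G$ contains a $2$-short subdivision of $K_{r+1}$, and we are done. Otherwise $\Gamma$ has average degree at least $dy_i$ and maximum degree at most $\Delta':=d^2y_{i+1}$. By~\eqref{eq-T},
\[
\Delta'\le2^{y_i}\,T_{k-1}(y_i)\le T_{k-1}(2y_i),
\]
so $C_{k-1}\lambda_{k-1}(\Delta')\le2C_{k-1}y_i\le dy_i$. By induction, $\Gamma$ contains a $2^{k-1}$-short subdivision of an $r$-regular graph. Replacing each of its edges by the corresponding path of length two gives a $2^k$-short subdivision in $G$.
\end{proof}

\section{Krakens with room to spare}\label{sec-kraken}

It remains to prove Lemma~\ref{lem-kraken}. We find the cycles inside a smallest subgraph of a suitable density. Sets smaller than this subgraph are sparse, and this lets us grow a large tree from every vertex of the cycles. The top levels of the trees form $F$. The lower levels ensure that no small set separates the ends of the required paths from a clique minor.

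\begin{proof}[Proof of Lemma~\ref{lem-kraken}]
We may assume that $h\ge2$, and that $c\ge4$ is even. Choose integers $d$ and $D$ with $1/d\ll1/D\ll1/k,1/c,1/h$. Implicit constants below depend only on $k$ and $h$. By passing to a subgraph, we may assume that $G$ satisfies the conclusion of Theorem~\ref{thm-KS}. Let $n=|G|$.

Let $m$ be the least order of a non-empty subgraph of $G$ with at least $D$ edges per vertex, and let $G_0\subseteq G$ have $m$ vertices and exactly $Dm$ edges. Then $m>2D$, and
\begin{equation}\label{eq-sparse}
e(G[X])\le D|X|\ \text{ if }|X|<m,\qquad e(G[X])\le3D|X|\ \text{ if }|X|\le2m.
\end{equation}
The second bound follows from the first by averaging over the $(m-1)$-subsets of $X$.

Starting from $V(G_0)$, repeatedly add a vertex with at least $d/2$ neighbours in the current set. By~\eqref{eq-sparse}, this stops at a set $U$ with $|U|<2m$. Let $R=V(G)\setminus U$, and call a vertex \emph{rich} if it has at least $d/2$ neighbours in $R$. Every vertex of $R$ is rich. Every vertex that is not rich has more than $d/2$ neighbours in $U$, so by~\eqref{eq-sparse} there are at most $24Dm/d$ such vertices.

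\begin{claim}\label{claim-reserve}
There is a subgraph $G_1\subseteq G_0$ with at least $(D-1)m$ edges such that each vertex of $G_1$ that is not rich has $2h$ rich neighbours in $V(G_0)\setminus V(G_1)$ reserved for it. No vertex is reserved twice.
\end{claim}
\begin{poc}
Let $Y$ be the set of vertices of $G_0$ that are not rich, and let $Y'$ be the set of vertices of degree greater than $\sqrt d$ in $G_0$. Then $|Y|\le24Dm/d$ and $|Y'|\le2Dm/\sqrt d$. Consider each $y\in Y$ in turn. If $y$ has $2h$ unreserved $G_0$-neighbours outside $Y\cup Y'$, reserve them for $y$. Otherwise, discard $y$. Let $G_1$ be obtained from $G_0$ by deleting the reserved and discarded vertices.

At most $2h|Y|\sqrt d$ edges meet reserved vertices. Every other deleted edge either lies inside $Y\cup Y'$, or joins a discarded vertex to one of its fewer than $2h$ unreserved neighbours outside $Y\cup Y'$. By~\eqref{eq-sparse}, the number of deleted edges is at most $2h|Y|\sqrt d+D(|Y|+|Y'|)+2h|Y|\le m$.
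\end{poc}

\begin{claim}\label{claim-cycles}
$G_1$ contains $k$ disjoint cycles of the same length $s$, where $c\mid s$ and $s\le\log^9m$.
\end{claim}
\begin{poc}
Let $L=\log^9m$. Take a maximal collection of disjoint cycles in $G_1$ whose lengths are divisible by $c$ and at most $L$. If there are at least $kL$ of them, then $k$ have the same length. Otherwise they cover a set $W$ with $|W|\le kL^2$, and so $|W|^3<m$.

By Theorem~\ref{thm-LM}, there is $D'=D'(c)$ such that every graph on at most $m$ vertices with average degree at least $D'$ has a cycle whose length is divisible by $c$ and at most $\log^8m+c\le L$. By maximality, $e(G_1-W)\le D'm$. Thus at least $(D-D'-2)m\ge(kc+1)m$ edges of $G_1$ join $W$ to its complement. It follows that at least $m/|W|>|W|^2$ vertices outside $W$ have at least $kc$ neighbours in $W$.

Apply Proposition~\ref{prop-pairs} to these vertices and $W$. The first outcome is impossible, so $G_1$ contains $K_{kc}$ with every edge subdivided once. This contains $k$ disjoint cycles of length $2c$.
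\end{poc}

Fix these cycles. Let $M$ be the least positive integer with
\begin{equation}\label{eq-M}
\frac{\eps_1M}{\log^2(15M)}>(h+1)|F_{k,s,h}|,
\end{equation}
and let $t=h+1+\lceil\log M\rceil$. Note that $|F_{k,s,h}|$ and $M$ are $(\log m)^{O(1)}$, and that $t=O(\log\log m)$.

\begin{claim}\label{claim-trees}
$G$ contains pairwise disjoint complete $2h$-ary trees of depth $t$, one rooted at each vertex of the $k$ cycles.
\end{claim}
\begin{poc}
Let $Q$ consist of the rich vertices of the cycles, together with the vertices reserved for the other vertices of the cycles. All vertices of $Q$ are rich, $Q\cap R=\varnothing$, and $|Q|\le2hks$. It suffices to find disjoint complete $2h$-ary trees of depth $t$, rooted at the vertices of $Q$ and otherwise contained in $R$. These have at most $(\log m)^K$ vertices in total, for some $K=K(k,h)$. If $(\log m)^K\le d/2$, they can be found greedily. So assume that $\log d=O(\log\log m)$.

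For each $v\in Q\cup R$, fix a set $N'(v)$ of $\lceil d/2\rceil$ neighbours in $R$, and write $N'(X)=\bigcup_{v\in X}N'(v)$. Let $X_0=Q$ and $X_{j+1}=X_j\cup N'(X_j)$. Then
\[
|X_t|\le|Q|d^t\le2^{O((\log\log m)^2)}<m/(2h+1).
\]
For each $X\subseteq X_t$, the set $X\cup N'(X)$ spans at least $d|X|/4$ edges. Hence $|N'(X)|\ge2h|X|$, as otherwise this set would violate~\eqref{eq-sparse}. By Hall's theorem, we can give each $v\in X_t$ a set of $2h$ children in $N'(v)$, with these sets pairwise disjoint. Each vertex then has at most one parent, and the vertices of $Q$ have none. So the first $t$ generations of descendants of $Q$ form the required trees.
\end{poc}

Let $F$ be a copy of $F_{k,s,h}$ formed by the cycles and subtrees of these trees. Each vertex of $F$ has at least $h$ children outside $F$. The subtrees rooted at all such children are disjoint from each other and from $F$, and each has at least $M$ vertices.

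Let $J$ be given, and let $a=e(J)\le h|F|/2$. For each $uv\in E(J)$, choose a pair consisting of one such child of $u$ and one such child of $v$, with all chosen vertices distinct. Let $Z$ be the set of the $2a$ chosen vertices. It suffices to join these pairs by disjoint paths in $G'=G-V(F)$. Note that $n\ge d$ is large, and that $|F|$, $M$ and $a$ are at most $(\log n)^{O(1)}$.

The graph $G'$ has a $K_q$-minor with $q=\lceil n^{1/4}\rceil$. Otherwise, Theorem~\ref{thm-AST} would give a set $X$ with $n/4\le|X|\le n/2$ and $|N_G(X)|\le2n^{7/8}+|F|$, contrary to the expansion of $G$. Fix the branch sets of this minor.

Suppose that $(X,Y)$ is a separation of $G'$ of order less than $2a$, with $Z\subseteq X$ and some branch set inside $Y\setminus X$. Then every branch set meets $Y$, and those that avoid $X\cap Y$ lie in $Y\setminus X$. So $|Y\setminus X|\ge q-2a\ge M$. One of the $2a$ disjoint subtrees rooted in $Z$ avoids $X\cap Y$, so $|X\setminus Y|\ge M$ as well. The smaller of $X\setminus Y$ and $Y\setminus X$ therefore has between $M$ and $n/2$ vertices, and it has at most $|F|+2a\le(h+1)|F|$ external neighbours in $G$. By~\eqref{eq-M}, this contradicts the expansion of $G$.

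No such separation exists, so Theorem~\ref{thm-RS} gives the required paths.
\end{proof}

\end{document}
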